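\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Sharp error bounds for multi-dimensional state space collapse\\ in redundancy systems of arbitrary size}
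\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardinaels, Borst and van Leeuwaarden found the heavy-traffic limit of the queue length vector in a fixed Markovian redundancy system with $K$ capacity bottlenecks. We replace their limit theorem by an explicit non-asymptotic error estimate. The upper bound has a universal constant and holds for any number of servers, job types and bottlenecks, any compatibility constraints, and any way of approaching the critical load. When all job types are critical and no bottleneck is nominally overloaded, the same expression is also a lower bound for each individual system, up to a factor of order $K^2$. For bounded $K$ this gives a necessary and sufficient condition for the multi-dimensional state space collapse to persist in growing systems. The factor $K^2$ disappears for a broad class of systems, and in general some power of $K$ is unavoidable. For a fixed system at relative load $1-\epsilon$ the exact rate of convergence is $\sqrt{\epsilon}$ or $\epsilon$. The proofs rest on a representation of the queue lengths as Poisson variables driven by a log-concave random vector.
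\end{abstract}

\section{Introduction}

In this paper we determine when, and how accurately, the queue lengths of a parallel-server system under a redundancy policy are described by their heavy-traffic limit. We allow several simultaneous bottlenecks, so that the complete resource pooling (CRP) condition may fail. In this setting Cardinaels, Borst \& van Leeuwaarden~\cite[Theorem~4.1]{CBL} proved a multi-dimensional state space collapse (SSC): the scaled queue length vector converges to a mixture of linear combinations of $K$ independent exponential variables, where $K$ is the number of bottlenecks. Their theorem keeps the system fixed and gives no rate. It therefore leaves open how close to critical the load of a large system must be.

An example shows that this cannot be read off from the limit. Arrange servers $0,1,\dots,M$ in a line, with speeds $\theta,1,\dots,1,1-\theta$ for some $\theta\in(0,1)$. Each pair of neighbors shares a job type with arrival rate $1-\epsilon$. Take two such lines, and give one job type of the first line access to one server of the second. This is a large version of the N-model, with $K=2$. If $Q_S$ is the number of type-$S$ jobs, then by~\cite{CBL}, for fixed $M$ and jointly over all types,
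\begin{equation}\label{eq:intro}
\epsilon M Q_S\overset{d}{\rightarrow}
\begin{cases}
\frac12U & \text{for $S$ in the first line},\\
\frac12U+U' & \text{for $S$ in the second line},
\end{cases}
\qquad\text{as }\epsilon\downarrow0,
\end{equation}
with $U,U'$ independent unit-mean exponential variables. The limit does not involve $\theta$. Now let $M$ grow as well. Our results show that for $\theta=\frac12$ the approximation~\eqref{eq:intro} holds uniformly over the types if and only if $\epsilon M^{3/2}\to0$. For every other $\theta$ it holds if and only if $\epsilon M^2\to0$.

In general, we identify an explicit quantity $\cE$, computed from the arrival rates, speeds and compatibility constraints, such that the distance $D$ between the scaled queue length vector and its heavy-traffic approximation satisfies
\begin{equation}\label{eq:intro2}
cK^{-2}\min\{1,\cE\}\le D\le C\cE
\end{equation}
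with universal constants $c,C>0$. The upper bound needs no assumption beyond stability. For the lower bound in this form we assume that every job type belongs to a bottleneck, and that no bottleneck receives more traffic than its own servers can process. This includes the regime in which the proofs of~\cite{CBL} are presented. The terms of $\cE$ that measure the collapse within the bottlenecks are a lower bound without these assumptions and without the factor $K^{-2}$.\\

The work closest to ours is~\cite{CBL}, which extends the one-dimensional SSC of~\cite{CBL1} and also treats linear approaches to the boundary in which all arrival rates increase. The decomposition into CRP components is due to Af\`eche \emph{et al.}~\cite{ACG}. Hillas \emph{et al.}~\cite{HCG} obtain limiting mean waiting times for general directions of approach, with all vanishing slacks of the same order. For MaxWeight scheduling without CRP, Hurtado-Lange \& Maguluri~\cite{HM1} derive limits of certain means, and Jhunjhunwala \& Maguluri~\cite{JM} study the limiting distribution. These heavy-traffic limits are taken for a fixed system.

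Growing systems are considered by Hurtado-Lange \& Maguluri~\cite{HM2} and Zhou \& Shroff~\cite{ZS}. They give sufficient conditions for a one-dimensional exponential limit under Join-the-Shortest-Queue and related policies without compatibility constraints. We know of no earlier necessary and sufficient condition, or two-sided error estimate uniform in the system, for the limit in~\cite{CBL}.\\

Our starting point is the product-form stationary distribution~\cite{G,AKRW}, through the probability generating function (PGF) of~\cite{CBL1}. We write the PGF as an integral. This shows that the queue lengths are conditionally Poisson, in the spirit of the distributional form of Little's law~\cite{KS}. The device of reading a sum over orderings as an integral over a cone is known in combinatorics, see Boussicault \emph{et al.}~\cite{BFLR}. Two observations then drive the proof. First, the mixing vector is log-concave, so that dimension-free inequalities of Borell~\cite{B} and Lata{\l}a~\cite{L} apply. Second, the effect of the fluctuations inside one bottleneck on all other bottlenecks can be absorbed in a translation, the cost of which is known exactly.

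Sections~\ref{sec:model} and~\ref{sec:prelim} contain the model and the preliminaries. The main results are stated, discussed and proved in Section~\ref{sec:main}, and Section~\ref{sec:outlook} lists what remains open. Auxiliary proofs are collected in the appendices.

\section{Model description}\label{sec:model}

There are $N$ servers with speeds $\mu_1,\dots,\mu_N>0$ and a finite set $\cS$ of job types. A type $S$ is identified with its non-empty set of compatible servers, and the same set may be used by several types. Every server is compatible with at least one type. Type-$S$ jobs arrive in a Poisson process of rate $\lambda_S>0$, independently across types.

A job sends a copy to each compatible server, and each server works in order of arrival. The copies have independent unit-mean exponential sizes. Under cancel-on-completion (c.o.c.) the other copies are deleted when one copy finishes. Under cancel-on-start (c.o.s.) they are deleted when one copy starts, and a job that finds several compatible servers idle takes the one that has been idle longest.

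We write $Q_S$ for the steady-state number of type-$S$ jobs under c.o.c., and for the number of \emph{waiting} type-$S$ jobs under c.o.s. In the latter case at most $N$ jobs are left uncounted, which is immaterial for the scaled limit of a fixed system. All results apply to both mechanisms. We put $\hat Q:=(Q_S/\lambda_S)_{S\in\cS}$.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive universal constants, which may change from line to line. For a vector $x$ and an index set $I$ we write $x(I):=\sum_{i\in I}x_i$, and $\one_I$ is the indicator vector of $I$. As an exception, for $\cT\subseteq\cS$ we let $\mu(\cT)$ be the total speed of the servers compatible with some type in $\cT$. The set of the first $j$ entries of a list $\boldsymbol T$ is $\boldsymbol T[j]$.

\subsection{Stability and pre-limit results}

The following condition, which is equivalent to stability~\cite{G,AKRW}, is assumed throughout.

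\begin{condition}[Stability]
$\lambda(\cT)<\mu(\cT)$ for every non-empty $\cT\subseteq\cS$.
\end{condition}

\begin{proposition}[PGF; {\cite{CBL1}, \cite[Propositions 3.1 and A.1]{CBL}}]\label{prop:pgf}
For $z\in[0,1]^{\cS}$ and $x_S:=\lambda_Sz_S$ we have $\E\prod_Sz_S^{Q_S}=F(x)/F(\lambda)$, where
\[
F(x):=\sum_{\boldsymbol T}\alpha(\boldsymbol T)\prod_{j=1}^{|\boldsymbol T|}\frac{x_{T_j}}{\mu(\boldsymbol T[j])-x(\boldsymbol T[j])}
\]
and $\boldsymbol T$ runs over all lists of distinct types. Under c.o.c., $\alpha\equiv1$. Under c.o.s.,
\[
\alpha(\boldsymbol T)=\sum_{\boldsymbol u}\prod_{l=1}^{|\boldsymbol u|}\frac{\mu_{u_l}}{\lambda(\{S:S\cap\boldsymbol u[l]\ne\emptyset\})},
\]
where $\boldsymbol u$ runs over all lists of distinct servers that are compatible with no type in $\boldsymbol T$. Empty lists are included in both sums.
\end{proposition}

We recast this as follows. For $x\ge0$ let $h(x):=\e^{-x}$. For $x<0$ let $h(x):=1$ under c.o.c.\ and $h(x):=1-x$ under c.o.s. In both cases $\log h$ is concave, non-increasing and Lipschitz, and $\e^xh(x)$ is non-decreasing and at most one. For $a\in\R^{\cS}$ define
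\[
b_n(a):=\max_{S\ni n}a_S,\qquad q(a):=\e^{\lambda\cdot a}\prod_{n=1}^Nh\bigl(\mu_nb_n(a)\bigr).
\]
Since $b_n$ is convex, $q$ is log-concave. Let $\Pi(a)$ be a random vector with independent coordinates
\[
\Pi_S(a):=\begin{cases}\bigl(1+\mathrm{Poisson}(\lambda_Sa_S)\bigr)/\lambda_S&\text{if }a_S>0,\\0&\text{if }a_S\le0.\end{cases}
\]
For a random argument this is understood conditionally on the argument.

\begin{proposition}[Mixed Poisson representation]\label{prop:rep}
The function $q$ is integrable. If $A$ has density proportional to $q$, then $\hat Q\overset{d}{=}\Pi(A)$.
\end{proposition}

The proof is in Appendix~\ref{app:prelim}. From now on we take $\hat Q=\Pi(A)$. One may think of $A_S^+$ as the age of the oldest job counted in $Q_S$. We use two known properties of log-concave laws.

\begin{lemma}[Borell~\cite{B}, Lata{\l}a~\cite{L}]\label{lem:lc}
Let $\xi$ be a log-concave random vector and $\omega$ a seminorm with $\E\omega(\xi)>0$. For all $p\ge1$ and $t>0$,
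\begin{equation}\label{eq:lc}
\bigl(\E\omega(\xi)^p\bigr)^{1/p}\le Cp\,\E\omega(\xi),\qquad
\P\bigl(\omega(\xi)\le t\,\E\omega(\xi)\bigr)\le Ct.
\end{equation}
\end{lemma}

Expanding the exponential and using the first inequality gives
\begin{equation}\label{eq:expmom}
\E\bigl[\omega(\xi)\e^{\omega(\xi)}\bigr]\le C\,\E\omega(\xi)\qquad\text{whenever }\E\omega(\xi)\le c.
\end{equation}

\subsection{CRP components and heavy-traffic regime}

A \emph{boundary point} is a positive vector $\lambda^*$ with $\lambda^*(\cT)\le\mu(\cT)$ for all $\cT\subseteq\cS$, and with equality for at least one non-empty set. Sets with equality are called \emph{critical}. Fix a boundary point and a maximal chain $\emptyset=\cT_0\subsetneq\cT_1\subsetneq\dots\subsetneq\cT_K$ of critical sets. For $k=1,\dots,K$ let $\cC_k:=\cT_k\setminus\cT_{k-1}$, and let $\cZ_k$ consist of the servers compatible with $\cT_k$ but not with $\cT_{k-1}$. The pairs $(\cC_k,\cZ_k)$ are the CRP components of~\cite{ACG,CBL}. The remaining, non-critical, types and servers form $\cC_0$ and $\cZ_0$, which may be empty.

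For $\cT\subseteq\cC_k$ let $\delta_k(\cT)$ be the total speed of the servers in $\cZ_k$ that are compatible with $\cT$, minus $\lambda^*(\cT)$. This is the value of $\mu-\lambda^*$ on $\cT\cup\cT_{k-1}$ if $k\ge1$, and on $\cT\cup\cT_K$ if $k=0$. As the chain is maximal,
\begin{equation}\label{eq:delta}
\delta_k(\cT)>0\text{ for all non-empty }\cT\subseteq\cC_k,\text{ except that }\delta_k(\cC_k)=0\text{ for }k\ge1.
\end{equation}

Write $j\to k$ if $j\ne k$ and some type in $\cC_j$ is compatible with some server in $\cZ_k$. These arcs form a directed acyclic graph (DAG), and no arc enters $0$. A set $V\subseteq\{1,\dots,K\}$ is \emph{closed} if no arc leaves it. For $k\ge1$ let $V_k$ be the smallest closed set containing $k$. The set $V_k^-:=V_k\setminus\{k\}$ is closed too.

We consider stable arrival rates of the form
\begin{equation}\label{eq:regime}
\lambda_S=\rho_k\lambda_S^*\quad(S\in\cC_k,\ k\ge1),\qquad\lambda_S\le\lambda^*_S\quad(S\in\cC_0).
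\end{equation}
The nominal loads $\rho_k$ may differ, and some may exceed one. The regime of~\cite[Theorem~4.1]{CBL} is $\lambda=(1-\epsilon)\lambda^*$.

\begin{remark}\label{rem:general}
Every stable vector $\lambda$ sufficiently close to a boundary point $\lambda^\circ$ has the form~\eqref{eq:regime}. Take the components of $\lambda^\circ$ and put $\lambda^*=\lambda$ on $\cC_0$. On each other $\cC_k$ let $\lambda^*$ be the multiple of $\lambda$ with the same total as $\lambda^\circ$. Then~\eqref{eq:delta} persists, and $\mu(\cT)-\lambda^*(\cT)\ge\sum_k\delta_k(\cT\cap\cC_k)\ge0$. So $\lambda^*$ is a boundary point near $\lambda^\circ$ with the same components.
\end{remark}

Let $\gamma_k:=(1-\rho_k)\lambda^*(\cC_k)$, which is the total speed of $\cZ_k$ minus $\lambda(\cC_k)$. By stability, $\gamma(V)>0$ for every non-empty closed $V$. The scaling factors of the components are
\[
\Gamma_k:=\max\{\gamma(V_k),\gamma(V_k^-)\}\quad(k\ge1),\qquad\Gamma_0:=\gamma_1+\dots+\gamma_K.
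\]
We identify $y\in\R^K$ with the vector in $\R^{\cS}$ that equals $y_k$ on $\cC_k$ and $y_0:=0$ on $\cC_0$.

\begin{definition}[Heavy-traffic approximation]
The random vector $X\in\R^K$ has density proportional to $\e^{-\gamma\cdot y}$ on the cone
\[
\cK:=\{y\in[0,\infty)^K:y_j\le y_k\text{ whenever }j\to k\}.
\]
We put $m_k:=\E X_k$.
\end{definition}

Let $\Sigma_K$ be the set of topological orders, that is, permutations $\sigma$ for which every $\sigma[i]$ is closed. Splitting $\cK$ according to the order of the coordinates gives
\begin{equation}\label{eq:mixture}
X\overset{d}{=}\sum_{i=1}^K\frac{U_i}{\gamma(\sigma[i])}\one_{\sigma[i]},\qquad
\P(\sigma)\propto\prod_{i=1}^K\frac1{\gamma(\sigma[i])}\quad(\sigma\in\Sigma_K),
\end{equation}
where the $U_i$ are unit-mean exponential variables, independent of each other and of $\sigma$. If $\lambda=(1-\epsilon)\lambda^*$, then the law of $(\epsilon\lambda^*_SX_S)_{S\in\cS}$ does not depend on $\epsilon$, and it is the mixture distribution of~\cite[Theorem~4.1]{CBL}.

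Translation by $t\one_{V_k}$, $t\ge0$, maps $\cK$ into itself. Hence, for Borel sets $B$,
\begin{equation}\label{eq:shiftX}
\P(X_k\in B+t)\ge\e^{-\Gamma_kt}\,\P(X_k\in B),
\end{equation}
and in particular $\P(X_k\ge t)\ge\e^{-\Gamma_kt}$. If all $\rho_j\le1$, then $\Gamma_kX_k\le\gamma\cdot X$, which has mean $K$ by~\eqref{eq:mixture}. Thus
\begin{equation}\label{eq:mk}
\Gamma_km_k\ge1\ \text{ always},\qquad\Gamma_km_k\le K\ \text{ if all }\rho_j\le1.
\end{equation}

\subsection{Isolated and pooled components}

Let $L$ be the space of all $r\in\R^{\cS}$ with $\sum_{S\in\cC_k}\lambda_Sr_S=0$ for $k=1,\dots,K$. Each $a\in\R^{\cS}$ is uniquely of the form $y+r$ with $y\in\R^K$ and $r\in L$. For $n\in\cZ_k$ let $b_n^\circ(a):=\max\{a_S:S\in\cC_k,\ n\in S\}$. Then
\begin{equation}\label{eq:factor}
q(y+r)=\e^{-\gamma\cdot y}\,\Psi(y+r)\,\nu(r),
\end{equation}
where
\begin{align*}
\nu(r)&:=\e^{\lambda\cdot r}\prod_{n\in\cZ_0}h(\mu_nb_n(r))\prod_{n\notin\cZ_0}\e^{-\mu_nb_n^\circ(r)},\\
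\Psi(a)&:=\prod_{n\notin\cZ_0}\e^{\mu_nb_n^\circ(a)}h(\mu_nb_n(a)).
\end{align*}
All factors of $\Psi$ are at most one, and $\Psi(y)=1$ for $y\in\cK$.

\begin{definition}[Isolated components]
Let $R$ have density proportional to $\nu$ on $L$. Put
\[
\osc_k(a):=\max_{S\in\cC_k}a_S-\min_{S\in\cC_k}a_S\quad(k\ge1),\qquad\osc_0(a):=\max_{S\in\cC_0}|a_S|.
\]
With $\lambda_{k,1}\le\lambda_{k,2}\le\dots$ the arrival rates of the types in $\cC_k$, define
\[
\ell_k:=\E\osc_k(R),\qquad\kappa_k:=\max_j\frac{\log(1+j)}{\lambda_{k,j}}.
\]
Maxima over an empty $\cC_0$ are zero.
\end{definition}

The vector $R$ is log-concave, and its blocks are independent. The block on $\cC_0$ is the vector $A$ of the stable system $(\cC_0,\cZ_0)$. If $k\ge1$ and $\boldsymbol T$ lists $\cC_k$ in decreasing order of $r$, then
\[
\sum_{n\in\cZ_k}\mu_nb_n^\circ(r)=\sum_{j<|\cC_k|}\delta_k(\boldsymbol T[j])\,(r_{T_j}-r_{T_{j+1}}).
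\]
So $\nu$ is integrable, and given the order the successive differences are independent exponential variables. Summing over all orderings $\boldsymbol T$ of $\cC_k$ gives
\begin{equation}\label{eq:ell}
\ell_k=\frac{\sum_{\boldsymbol T}\beta(\boldsymbol T)\sum_{j<|\cC_k|}1/\delta_k(\boldsymbol T[j])}{\sum_{\boldsymbol T}\beta(\boldsymbol T)},\qquad
\beta(\boldsymbol T):=\prod_{j<|\cC_k|}\frac1{\delta_k(\boldsymbol T[j])}.
\end{equation}
For $k\ge1$, therefore, $\ell_k$ depends only on component $k$ at its critical load.

\begin{definition}[Pooled components]
Let $\bar A\in\R^K$ have density proportional to $\e^{-\gamma\cdot y}\Psi(y)$, and put $\chi:=\P(\bar A\notin\cK)$.
\end{definition}

This density is proportional to the restriction of $q$ to $\R^K$. It is log-concave and, like $q$, decays exponentially. Conditioning $\bar A$ on $\cK$ gives $X$, so $\dtv(\bar A,X)=\chi$, where $\dtv$ is the total variation distance.

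If $\cC_0=\emptyset$, then $\bar A$ is the vector $A$ of the system in which each $\cC_k$ is merged into one type, with rate $\lambda(\cC_k)$ and access to all servers compatible with $\cC_k$. With $\bar F$ the normalizing constant of that $K$-type system in Proposition~\ref{prop:pgf}, the computation in Appendix~\ref{app:prelim} gives
\[
\chi=1-\frac1{\bar F}\sum_{\sigma\in\Sigma_K}\prod_{i=1}^K\frac{\lambda(\cC_{\sigma(i)})}{\gamma(\sigma[i])}.
\]
The following bound, valid in general and proved in Appendix~\ref{app:prelim}, is often enough.

\begin{lemma}\label{lem:chi}
With $\underline\mu_k:=\min_{n\in\cZ_k}\mu_n$, we have $\chi\le2\sum_{k=1}^K\Gamma_k/\underline\mu_k$.
\end{lemma}

\section{Main results}\label{sec:main}

We ask that all job types be approximated at once, each on the scale of its component. Accordingly, define
\[
\|x\|:=\sum_{k=0}^K\Gamma_k\max_{S\in\cC_k}|x_S|,\qquad d(\xi,\xi'):=\inf\E\min\{1,\|\xi-\xi'\|\},
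\]
where the infimum is over all couplings and is attained. This Wasserstein metric satisfies $d\le\dtv$. The error of the heavy-traffic approximation is
\[
D:=d(\hat Q,X).
\]
For a fixed system with $\lambda=(1-\epsilon)\lambda^*$, each $\Gamma_k$ is a constant multiple of $\epsilon$. The statement $D\to0$ is then exactly the convergence in distribution asserted in~\cite[Theorem~4.1]{CBL}.

Let $\cM:=\{k\ge1:|\cC_k|\ge2\}$, and let $v_k:=\Gamma_k^2\kappa_km_k$ for $k\ge1$. Define
\[
\cE_k:=\begin{cases}
\Gamma_k\ell_k+\sqrt{v_k}&\text{if }k\in\cM,\\
v_k&\text{if }k\ge1\text{ and }|\cC_k|=1,\\
\Gamma_0(\ell_0+\kappa_0)&\text{if }k=0,
\end{cases}
\qquad\qquad\cE:=\chi+\sum_{k=0}^K\cE_k.
\]

\begin{theorem}[Two-sided error estimate]\label{th:main}
There are universal constants $c,C>0$ such that the following holds for every stable system of the form~\eqref{eq:regime}, under either mechanism.
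\begin{enumerate}
\item[\textup{(a)}] $D\le C\cE$.
\item[\textup{(b)}] $D\ge c\min\bigl\{1,\sum_{k\in\cM}\cE_k\bigr\}$.
\item[\textup{(c)}] If $\cC_0=\emptyset$ and $\rho_k\le1$ for all $k$, then $D\ge cK^{-2}\min\{1,\cE\}$.
\end{enumerate}
\end{theorem}

In the first corollary the number of servers, the job types, the compatibility constraints and all rates may change arbitrarily along the sequence.

\begin{corollary}[Necessary and sufficient condition]\label{cor:iff}
Consider any sequence of systems with $K$ bounded, $\cC_0=\emptyset$ and all $\rho_k\le1$. Then
\[
D\to0\quad\text{if and only if}\quad\chi+\sum_{k=1}^K\Gamma_k(\ell_k+\kappa_k)\to0.
\]
\end{corollary}

For a broad class of systems the estimate is sharp uniformly in $K$ as well, whatever the nominal loads.

\begin{corollary}[Any number of bottlenecks]\label{cor:anyK}
Suppose that $\cC_0=\emptyset$, and that $|\cC_k|\ge2$ and $\underline\mu_k\ge\lambda_{k,1}$ for all $k\ge1$. Then
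\[
c\min\Bigl\{1,\sum_{k=1}^K\bigl(\Gamma_k\ell_k+\sqrt{v_k}\bigr)\Bigr\}\le D\le C\sum_{k=1}^K\bigl(\Gamma_k\ell_k+\sqrt{v_k}\bigr).
\]
\end{corollary}

For a fixed system we obtain the exact rate. We also cover every trajectory, including those on which the slacks vanish at different orders.

\begin{corollary}[Fixed systems]\label{cor:fixed}
Fix the servers, the job types and a boundary point $\lambda^\circ$.
\begin{enumerate}
\item[\textup{(i)}] If $\lambda=(1-\epsilon)\lambda^\circ$ and $\epsilon\downarrow0$, then $D=\Theta(\sqrt\epsilon)$ if $\cM\ne\emptyset$, and $D=\Theta(\epsilon)$ otherwise.
\item[\textup{(ii)}] Let $\lambda\to\lambda^\circ$ along any sequence of stable vectors. Then $Q$ and $X$ can be coupled so that the variables $(Q_S-\lambda_SX_S)/\sqrt{\lambda_SX_S}$, $S\notin\cC_0$, converge jointly to independent standard normal variables. In particular $Q_S/(\lambda_SX_S)\to1$ in probability. The non-critical queue lengths are tight.
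\end{enumerate}
\end{corollary}

\begin{example}\label{ex:line}\normalfont
Take a fixed number of copies of a component with $M\ge2$ types, all with $\lambda_S^*=1$. Add compatibilities between the copies along any DAG, and let $\lambda=(1-\epsilon)\lambda^*$. Then $\Gamma_k=\Theta(\epsilon M)$ and $\kappa_k=\log(1+M)/(1-\epsilon)$. If the speeds are bounded below, then $\chi=O(\epsilon M)$ by Lemma~\ref{lem:chi}. Theorem~\ref{th:main} gives, uniformly in $M$ and $\epsilon$,
\[
D=\Theta\Bigl(\min\bigl\{1,\ \epsilon M\ell_1+\sqrt{\epsilon M\log M}\bigr\}\Bigr).
\]

For a star, with types $\{0,j\}$, $j=1,\dots,M$, and speeds $\mu_0=M/2$ and $\mu_j=1/2$, we have $\delta_1(\cT)=(M-|\cT|)/2$. So $\ell_1=2\sum_{j<M}1/j$ by~\eqref{eq:ell}, and $D\to0$ if and only if $\epsilon M\log M\to0$.

For the line of the introduction, let $r_j$ belong to type $\{j-1,j\}$ and put $\xi_j=r_{j+1}-r_j$. Then
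\[
\sum_n\mu_nb_n^\circ(r)-\sum_jr_j=\sum_{j<M}\bigl((1-\theta)\xi_j^++\theta\xi_j^-\bigr).
\]
Hence $\ell_1$ is the expected range of a random walk with $M-1$ independent steps distributed as $U/(1-\theta)-U'/\theta$. This is of order $\sqrt M$ if $\theta=\frac12$, and of order $M$ otherwise. The thresholds stated after~\eqref{eq:intro} follow.
\end{example}

The proof of Theorem~\ref{th:main} goes through two propositions. The first separates the fluctuations within the components from their common levels. It also shows that interaction between the components cannot suppress these fluctuations.

\begin{proposition}[Decoupling]\label{prop:dec}
Let $R$ be independent of $\bar A$, and let $\Lambda:=\sum_{k=0}^K\Gamma_k\ell_k$. Then
\begin{align}
\dtv(A,\bar A+R)&\le C\Lambda,\label{eq:tv}\\
\sum_{k=1}^K\Gamma_k\E\osc_k(A)&\ge c\min\Bigl\{1,\sum_{k=1}^K\Gamma_k\ell_k\Bigr\}.\label{eq:converse}
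\end{align}
\end{proposition}

\begin{proposition}[Approximation by the pooled components]\label{prop:pool}
If
\begin{equation}\label{eq:tight}
\P(|\bar A_k|\le18m_k)\ge\tfrac14\qquad\text{for }k=1,\dots,K,
\end{equation}
then $d(\hat Q,\bar A^+)\le C\sum_{k=0}^K\cE_k$.
\end{proposition}

\subsection{Discussion}

The theorem exhibits three obstructions to the heavy-traffic approximation. The term $\Gamma_k\ell_k$ measures how far delays differ within a bottleneck. The term involving $v_k$ is the Poisson noise in the job counts. The term $\chi$ is the probability that, even after pooling, a queue is empty or the order prescribed by the DAG is violated.

The threshold for the line is visible even in the total number of jobs. Take a single line with $\theta=\frac12$ and $\epsilon M^{3/2}\to\zeta\in(0,\infty)$, so that $\gamma_1=\epsilon M$. In terms of $z=\min_Sa_S$, the density~\eqref{eq:factor} is $\e^{-\gamma_1z}\e^{\gamma_1\min r}\Psi\,\nu(r)$. For $z\ge0$ we have $\Psi=1$. For $z<0$ we have $\Psi\le(1+s)\e^{-s}$ with $s=(|z|-\max_j|\xi_j|)^+/2$. With $\nu$ normalized, these two regions have mass $\Theta(\sqrt M)$ and $O(\log M)$, respectively. Donsker's theorem then gives
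\[
\epsilon\sum_SQ_S\overset{d}{\rightarrow}U+\zeta I,\qquad I:=\int_0^1B(t)\,dt-\min_{[0,1]}B.
\]
Here $B$ is independent of $U$, and has the law of Brownian motion with variance $8$ reweighted by $\e^{-\zeta I}$. The limit for fixed $M$ is $U$ alone.

Next, part~(c) is false without a factor depending on $K$. Take $K\ge2$ independent M/M/$n$ queues, each seen as a c.o.s.\ system with one type. Choose $n$ and $\epsilon\le K^{-2}$ such that $\P(Q_S=0)=1/K$. This is possible because that probability is continuous in $\epsilon$, tends to one as $n\to\infty$, and tends to zero as $\epsilon\downarrow0$. Then $\cE\ge\chi=1-(1-1/K)^K\ge\frac12$, while $d(\hat Q,\bar A^+)=O(1/K)$ by Proposition~\ref{prop:pool}. The variables $\Gamma_k\bar A_k^+$ are independent, zero with probability $1/K$, and unit-mean exponential otherwise. Replace each zero by an exponential variable conditioned to lie below $\eta=K^{-1/3}$, at a total expected cost of at most $\eta$. Each coordinate then has chi-square divergence $O(K^{-2}\eta^{-1})$ from the exponential law. The modified vector is therefore within total variation distance $O((K\eta)^{-1/2})$ of $X$. Hence $D=O(K^{-1/3})$.

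Finally, no assumption on the DAG was made. If the sets $V_k$ are pairwise nested or disjoint, then $\cK$ is spanned by the vectors $\one_{V_k}$, and $X\overset{d}{=}\sum_kU_k\one_{V_k}/\gamma(V_k)$. This is the non-mixture form of~\cite[Theorem~4.2]{CBL}. The weaker Assumption~1 stated there does not suffice for that form. For unit speeds, unit critical rates and types $\{1\},\{1,2\},\{1,3\},\{2,3,4\}$, the DAG has a single root. The non-mixture form would force $X_1-X_2-X_3+X_4\ge0$, whereas the support $\cK$ contains $(1,1,1,0)$.

\subsection{Proof of Proposition~\ref{prop:dec}}

Let $\Omega(a):=\sum_{k=0}^K\Gamma_k\osc_k(a)$. This is a seminorm, and $\E\Omega(R)=\Lambda$. Call $u\in\R^{\cS}$ \emph{admissible} if $u_S\ge0$ for all $S\notin\cC_0$, and $u_{S'}\le u_S$ whenever $S'\in\cC_j$, $S\in\cC_k$ and $j\to k$. Elements of $\cK$ are admissible, and so are sums of admissible vectors.

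\begin{lemma}\label{lem:mono}
If $u$ is admissible, then $\Psi(a+u)\ge\Psi(a)$ for all $a$.
\end{lemma}

\begin{proof}
The factor of a server $n\in\cZ_k$ is $\e^xh(\max\{x,x'\})$. Here $x=\mu_nb_n^\circ(a)$, and $x'$ is the maximum of $\mu_na_S$ over the compatible types outside $\cC_k$, or $-\infty$ if there are none. Adding $u$ raises $x$ by some $s\ge0$ and raises $x'$ by at most $s$. As $h$ is non-increasing, the new factor is at least $\e^{x+s}h(\max\{x,x'\}+s)$. This is at least the old factor because $\e^th(t)$ is non-decreasing.
\end{proof}

\begin{lemma}\label{lem:shift}
For every $r\in L$ there is a $w(r)\in\cK$ such that $w(r)+r$ is admissible and $\gamma\cdot w(r)\le\Omega(r)$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $t_k:=-\min_{\cC_k}r$ and $s_k:=\max_{\cC_k}r$. Both are non-negative because $r\in L$, and $t_k+s_k=\osc_k(r)$. Put
\[
w(r):=\osc_0(r)\one_{\{1,\dots,K\}}+\sum_{k=1}^K\bigl(t_k\one_{V_k}+s_k\one_{V_k^-}\bigr).
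\]
The bound on $\gamma\cdot w(r)$ follows from the definition of $\Gamma_k$. Now add the restriction of $r$ to $\cC_k$ to the $k$th summand. The result takes values in $[0,t_k+s_k]$ on $\cC_k$, equals $t_k+s_k$ on the components in $V_k^-$, and vanishes elsewhere. It is therefore admissible. The first term of $w(r)$ plus the restriction of $r$ to $\cC_0$ is admissible too. These vectors add up to $w(r)+r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Normalize $\nu$ to a probability density, and let
\[
G(r):=\int_{\R^K}\e^{-\gamma\cdot y}\Psi(y+r)\,dy.
\]
Replacing $\Psi(y+r)$ by $\Psi(y+w+r)$ with $w\in\R^K$ multiplies this integral by $\e^{\gamma\cdot w}$. By the two lemmas, both $\Psi(y+r)$ and $\Psi(y)$ lie between $\Psi(y-w(r))$ and $\Psi(y+w(-r))$. Hence
\[
\int\e^{-\gamma\cdot y}\,|\Psi(y+r)-\Psi(y)|\,dy\le G(0)\bigl(\e^{\Omega(r)}-\e^{-\Omega(r)}\bigr)\le2G(0)\Omega(r)\e^{\Omega(r)}.
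\]
Two non-negative integrable functions $f,f_0$ have, after normalization, total variation distance at most $\int|f-f_0|/\int f_0$. Integrating against $\nu$ and using~\eqref{eq:factor}, we get
\[
\dtv(A,\bar A+R)\le2\,\E\bigl[\Omega(R)\e^{\Omega(R)}\bigr].
\]
For $\Lambda\le c$, \eqref{eq:tv} follows from~\eqref{eq:expmom}. For larger $\Lambda$ it is trivial.

For~\eqref{eq:converse}, the lemmas give $\Psi(y+r)\le\Psi(y+w(r'-r)+r')$ for $r,r'\in L$. By symmetry,
\begin{equation}\label{eq:lip}
|\log G(r)-\log G(r')|\le\Omega(r-r').
\end{equation}
Let $\Omega':=\sum_{k\ge1}\Gamma_k\osc_k$. By~\eqref{eq:factor}, the $L$-component of $A$ has density proportional to $G\nu$. Integrate out the coordinates in $\cC_0$. By~\eqref{eq:lip}, the remaining coordinates have a density, relative to the law of the corresponding coordinates of $R$, that is proportional to a function between $\e^{-\Omega'}$ and $\e^{\Omega'}$. Reversing this change of measure yields
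\[
\sum_{k=1}^K\Gamma_k\ell_k=\E\Omega'(R)\le\frac{\E[\Omega'(A)\e^{\Omega'(A)}]}{\E[\e^{-\Omega'(A)}]}.
\]
The vector $A$ is log-concave. So if $\E\Omega'(A)\le c$, then the right-hand side is at most $C\,\E\Omega'(A)$, by~\eqref{eq:expmom} and Jensen's inequality. Otherwise~\eqref{eq:converse} is trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pool}}

We need two lemmas about Poisson variables, which are proved in Appendix~\ref{app:poisson}.

\begin{lemma}\label{lem:noise}
Let $a\in\R^{\cS}$ and $x\ge0$.
\begin{enumerate}
\item[\textup{(i)}] If $\max_{\cC_k}a\le x$, then $\E\max_{S\in\cC_k}|\Pi_S(a)-a_S^+|\le C(\sqrt{\kappa_kx}+\kappa_k)$.
\item[\textup{(ii)}] If $k\in\cM$, $\max_{\cC_k}a\ge x$ and $\lambda_{k,1}x\ge400$, then with probability at least $c$,
\[
\osc_k(\Pi(a))\ge c\min\bigl\{x,\ \osc_k(a)+\sqrt{\kappa_kx}\bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:smooth}
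Let $\xi$ be a real random variable with a locally Lipschitz density $p$, and let $\Pi_S(\xi)$ denote $\Pi_S(a)$ with $a_S=\xi$. The laws of $\Pi_S(\xi)$ and $\xi^+$ admit a coupling with expected absolute difference at most
\[
\frac1{\lambda_S}\Bigl(1+\frac12\int_0^\infty u\,|p'(u)|\,du\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:pool}]
We may assume $\sum_k\cE_k\le1$. By~\eqref{eq:mk} we then have $\Gamma_k\kappa_k\le v_k\le\sqrt{v_k}$ for $k\ge1$. By~\eqref{eq:tight} and the second inequality in~\eqref{eq:lc}, $\E|\bar A_k|\le Cm_k$. By~\eqref{eq:tv} we may replace $\hat Q$ by $\Pi(\bar A+R)$, at a cost of $C\Lambda\le C\sum_k\cE_k$.

\textbf{Part 1:} \textit{The blocks $k\in\cM\cup\{0\}$.}
We have $|R_S|\le\osc_k(R)$ on $\cC_k$. Apply Lemma~\ref{lem:noise}(i) with $x=\bar A_k^++\osc_k(R)$, where $\bar A_0=0$. With Jensen's inequality this gives
\[
\Gamma_k\,\E\max_{S\in\cC_k}\bigl|\Pi_S(\bar A+R)-\bar A_k^+\bigr|\le C\Gamma_k\Bigl(\ell_k+\kappa_k+\sqrt{\kappa_k\E\bar A_k^+}\Bigr)\le C\cE_k.
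\]
So these blocks can be replaced by $\bar A_k^+$.

\textbf{Part 2:} \textit{The components with one type.}
On these $R=0$. We replace them by $\bar A_k^+$ one at a time. Let $\cC_k=\{S\}$, and let $p$ be the density of $\bar A$. All other coordinates of the current vector are functions of $(\bar A_j)_{j\ne k}$ and independent randomness. Conditioning on these and applying Lemma~\ref{lem:smooth}, we see that the replacement changes the law by at most
\begin{equation}\label{eq:cost}
\frac{\Gamma_k}{\lambda_S}\Bigl(1+\frac12\int y_k^+\,|\partial_kp(y)|\,dy\Bigr)
\end{equation}
in the metric $d$.

For closed $V$ write $\partial_V:=\sum_{j\in V}\partial_j$. Lemma~\ref{lem:mono} gives $\partial_Vp+\gamma(V)p\ge0$ almost everywhere, so $|\partial_Vp|\le\partial_Vp+2\gamma(V)p$. Integration by parts shows $\int y_k^+\partial_Vp\le0$; it is allowed because $\log p$ is Lipschitz and $p$ decays exponentially. Hence $\int y_k^+|\partial_Vp|\le2\gamma(V)\E\bar A_k^+$. Since $\partial_k=\partial_{V_k}-\partial_{V_k^-}$, the quantity~\eqref{eq:cost} is at most
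\[
\frac{\Gamma_k}{\lambda_S}\bigl(1+2\Gamma_k\E\bar A_k^+\bigr)\le Cv_k,
\]
by~\eqref{eq:mk}. Summing all costs completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:main} and its corollaries}

If $z_k\ge0$ are constants and $H_k$ are events of probability at least $p$, then
\begin{equation}\label{eq:sum}
\E\min\Bigl\{1,\sum_kz_k1_{H_k}\Bigr\}\ge p\min\Bigl\{1,\sum_kz_k\Bigr\}.
\end{equation}
Indeed, $\min\{1,x\}\ge(x/z)\min\{1,z\}$ for $0\le x\le z$. We first record the error caused by the integrality of the queue lengths.

\begin{lemma}\label{lem:lattice}
$D\ge\frac1{12}\min\bigl\{1,\sum_{k=1}^K\Gamma_k/\lambda_{k,1}\bigr\}$.
\end{lemma}

\begin{proof}
Let $t_k:=\frac14\min\{1/\lambda_{k,1},1/\Gamma_k\}$, and let $B_k$ be the set of points at distance less than $t_k$ from $\mathbb Z/\lambda_{k,1}$. The sets $B_k$ and $B_k+2t_k$ are disjoint. So~\eqref{eq:shiftX} gives $\P(X_k\notin B_k)\ge\e^{-1/2}\P(X_k\in B_k)$, and hence $\P(X_k\notin B_k)\ge\frac13$. In every coupling, $\|\hat Q-X\|\ge\sum_k\Gamma_kt_k1_{\{X_k\notin B_k\}}$. Now apply~\eqref{eq:sum}.
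\end{proof}

The median of a Poisson variable differs from its mean by less than one~\cite{Choi}, so that
\begin{equation}\label{eq:median}
\P\bigl(\Pi_S(a)\ge a_S\bigr)\ge\tfrac12,\qquad\P\bigl(\Pi_S(a)\le a_S^++2/\lambda_S\bigr)\ge\tfrac12.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Part (a).}
We may assume $\chi\le\frac12$. Then
\[
\P(|\bar A_k|\le18m_k)\ge(1-\chi)\,\P(X_k\le18m_k)\ge\tfrac14,
\]
so Proposition~\ref{prop:pool} applies. It remains to note that $d(\bar A^+,X)\le\chi$.

\textbf{Part (b).}
We may assume that $D$ is below a small universal constant. Fix $k\ge1$ and $S\in\cC_k$. By Lemma~\ref{lem:lattice} and~\eqref{eq:mk}, $1/\lambda_{k,1}\le12Dm_k$. Let $\eta\in(0,1)$. In an optimal coupling, \eqref{eq:mk} and~\eqref{eq:lc} give
\[
\P(\hat Q_S<\eta m_k)\le\P(X_k\le2\eta m_k)+\P(\|\hat Q-X\|\ge\eta)\le C\eta+D/\eta.
\]
On the event $A_S<\eta^2m_k$, the conditional mean of $\hat Q_S$ is at most $(\eta^2+12D)m_k$. By Markov's inequality it follows that $\P(A_S<\eta^2m_k)\le C\eta+13D/\eta$. Fix $\eta$ as a small universal constant. For $D$ small enough we obtain
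\begin{equation}\label{eq:nondeg}
\P(A_S<\eta^2m_k)\le\tfrac14,\qquad\lambda_{k,1}\eta^2m_k\ge400.
\end{equation}

Now let $k\in\cM$. By~\eqref{eq:lc}, $\osc_k(A)\ge c\,\E\osc_k(A)$ with probability at least $\frac34$. With probability at least $\frac12$ this holds together with $A_S\ge\eta^2m_k$. Apply Lemma~\ref{lem:noise}(ii) conditionally on $A$, with $x=\eta^2m_k$. Using~\eqref{eq:mk}, we find that with probability at least $c$,
\[
\Gamma_k\osc_k(\hat Q)\ge c\min\bigl\{1,\ \Gamma_k\E\osc_k(A)+\sqrt{v_k}\bigr\}.
\]
Since $X$ is constant on each component, $\|\hat Q-X\|\ge\frac12\sum_{k\in\cM}\Gamma_k\osc_k(\hat Q)$ in every coupling. By~\eqref{eq:sum},
\[
D\ge c\min\Bigl\{1,\ \sum_{k\in\cM}\Gamma_k\E\osc_k(A)+\sum_{k\in\cM}\sqrt{v_k}\Bigr\}.
\]
Part (b) follows from~\eqref{eq:converse}, in which the terms with $k\notin\cM$ vanish.

\textbf{Part (c).}
We may assume that $KD$ is below a small universal constant. For a component with one type, \eqref{eq:mk} gives $v_k\le K\Gamma_k/\lambda_{k,1}$. Part~(b) and Lemma~\ref{lem:lattice} then yield
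\begin{equation}\label{eq:allk}
\Lambda\le\sum_{k=1}^K\cE_k\le CKD.
\end{equation}
It remains to bound $\chi$.

We first verify~\eqref{eq:tight}. For $S\in\cC_k$, \eqref{eq:median} and~\eqref{eq:mk} give
\begin{align*}
\P(A_S>17m_k)&\le2\,\P(\hat Q_S>17m_k)\\
&\le2\,\P(X_k>16m_k)+2\,\P(\|\hat Q-X\|\ge1)\le\tfrac18+2D.
\end{align*}
Together with~\eqref{eq:nondeg}, this shows $\P(|A_S|\le17m_k)\ge\frac58-2D$. Moreover $\P(|R_S|>m_k)\le\ell_k/m_k\le\Lambda$. By~\eqref{eq:tv},
\[
\P(|\bar A_k|\le18m_k)\ge\tfrac58-2D-C\Lambda\ge\tfrac14.
\]
Proposition~\ref{prop:pool}, \eqref{eq:allk} and the triangle inequality now give
\begin{equation}\label{eq:barclose}
d(\bar A^+,X)\le CKD.
\end{equation}

For $y\in\R^K$ let $f(y)$ be the minimum of $1$ and the $\|\cdot\|$-distance from $y$ to $\R^K\setminus\cK$. If $\bar A\notin\cK$, then $\bar A^+$ is not in the interior of $\cK$, so $f(\bar A^+)=0$. Since $|f(y)-f(y')|\le\min\{1,\|y-y'\|\}$,
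\[
d(\bar A^+,X)\ge\E f(X)-\E f(\bar A^+)=\chi\,\E f(X).
\]
Let $t:=1/(2K)$ and $w:=\sum_k(t/\Gamma_k)(\one_{V_k}+\one_{V_k^-})$. For $z\in\R^K$ with $\|z\|\le t$,
\[
w+z=\sum_k\bigl[(t/\Gamma_k+z_k)\one_{V_k}+(t/\Gamma_k-z_k)\one_{V_k^-}\bigr]\in\cK.
\]
So $f\ge t$ on $w+\cK$. As $\P(X\in w+\cK)=\e^{-\gamma\cdot w}\ge\e^{-1}$, we get $\E f(X)\ge1/(2\e K)$. With~\eqref{eq:barclose} this gives $\chi\le CK^2D$. Adding~\eqref{eq:allk} proves $\cE\le CK^2D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
By~\eqref{eq:mk}, $\Gamma_k\kappa_k\le v_k\le K\Gamma_k\kappa_k$. The stated condition is therefore equivalent to $\cE\to0$. Apply parts (a) and (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anyK}]
The lower bound is part~(b). For the upper bound we may assume that all $v_k\le1$. Lemma~\ref{lem:chi} and~\eqref{eq:mk} give $\chi\le3\sum_k\Gamma_k\kappa_k\le3\sum_k\sqrt{v_k}$. Apply part~(a).
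\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Choose $\lambda^*$ as in Remark~\ref{rem:general}. The quantities $\ell_k$ and $\kappa_k$ stay bounded, by~\eqref{eq:ell} and because $(\cC_0,\cZ_0)$ is stable at $\lambda^\circ$. All $\Gamma_k$, and by Lemma~\ref{lem:chi} also $\chi$, are $O(|\lambda-\lambda^\circ|)$.

In case (i), $\Gamma_k$ and $v_k$ are $\Theta(\epsilon)$. The upper bounds follow from part~(a), and the lower bounds from part~(b) and Lemma~\ref{lem:lattice}.

In case (ii), \eqref{eq:tv} gives $\dtv(A,X+R)\le C\Lambda+\chi\to0$, with $R$ independent of $X$. So we can couple such that $\hat Q=\Pi(X+R)$ with probability tending to one. Here $R$ is tight, and $X_k\to\infty$ in probability by~\eqref{eq:shiftX}. The claim follows from the central limit theorem for independent Poisson variables, applied conditionally on $(X,R)$.
\end{proof}

\section{Outlook}\label{sec:outlook}

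Three questions are not settled here. First, the best factor in Theorem~\ref{th:main}(c) lies between $K^{-2}$ and $K^{-1/3}$, and we have not determined it. Second, with non-critical types or nominally overloaded components we have matched only part of the upper bound. Third, our metric resolves every job type. Aggregate quantities may be well approximated under weaker conditions, in particular when there are very many rare types, as under power-of-$d$ sampling. Proposition~\ref{prop:rep} is exact in that setting too and may be a useful starting point.

\appendix

\section{Preliminaries - auxiliary proofs}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
For $f_1,\dots,f_J>0$, and with $t_{J+1}:=0$,
\begin{equation}\label{eq:chamber}
\int_{t_1>\dots>t_J>0}\exp\Bigl(-\sum_{j=1}^Jf_j(t_j-t_{j+1})\Bigr)dt=\prod_{j=1}^J\frac1{f_j}.
\end{equation}
Let $z\in[0,1]^{\cS}$ and $x_S=\lambda_Sz_S$. By Proposition~\ref{prop:pgf} it suffices to prove
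\[
\Bigl(\prod_S\lambda_S\Bigr)\int q(a)\,\E\prod_Sz_S^{\lambda_S\Pi_S(a)}\,da=F(x).
\]
Apart from the factors $h$, type $S$ contributes $x_S\e^{x_Sa_S}$ to the left-hand side if $a_S>0$, and $\lambda_S\e^{\lambda_Sa_S}$ if $a_S\le0$. Restrict the integral to the region where the positive coordinates are $a_{T_1}>\dots>a_{T_J}$, for a given list $\boldsymbol T$. The integral then factorizes.

The types in $\boldsymbol T$ and their compatible servers give $\prod_jx_{T_j}$ times~\eqref{eq:chamber}, with $f_j=\mu(\boldsymbol T[j])-x(\boldsymbol T[j])$.

Let $I$ be the set of remaining servers. The non-positive coordinates give $\E\prod_{n\in I}h(-\mu_nY_n)$. Here $Y_n:=\min_{S\ni n}E_S$, and the $E_S$ are independent exponential variables with rates $\lambda_S$. Under c.o.c.\ this expectation is $1$. Under c.o.s.\ it is $\sum_{I'\subseteq I}\E\prod_{n\in I'}\mu_nY_n$, and
\[
\E\prod_{n\in I'}Y_n=\int_{(0,\infty)^{I'}}\exp\Bigl(-\sum_{S:S\cap I'\ne\emptyset}\lambda_S\max_{n\in S\cap I'}t_n\Bigr)dt.
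\]
Split the last integral according to the decreasing order $\boldsymbol u$ of the coordinates, and apply~\eqref{eq:chamber} with $f_l=\lambda(\{S:S\cap\boldsymbol u[l]\ne\emptyset\})$. Under both mechanisms the non-positive coordinates thus give $\alpha(\boldsymbol T)$. Summing over $\boldsymbol T$ yields $F(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
We may assume that $\Gamma_k<\underline\mu_k$ for all $k$. For $y\in\R^K$ let
\[
t_k:=\max\bigl\{0,\ -y_k,\ \max_{j\to k}(y_j-y_k)\bigr\}.
\]
If $t_k=-y_k$, then every $n\in\cZ_k$ has a factor at most $(1+\mu_nt_k)\e^{-\mu_nt_k}$ in $\Psi(y)$. If $t_k=y_j-y_k$, then a server $n\in\cZ_k$ compatible with $\cC_j$ has a factor at most $\e^{-\mu_nt_k}$. Let $Y_1,\dots,Y_K$ be independent, with $Y_k$ Erlang with two phases of rate $\underline\mu_k$. Then
\[
\Psi(y)\le\prod_k\P(Y_k\ge t_k)\le\P\Bigl(y+\sum_kY_k\one_{V_k}\in\cK\Bigr).
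\]
Integrate against $\e^{-\gamma\cdot y}$ and divide by $\int_{\cK}\e^{-\gamma\cdot y}dy$. This gives
\[
\frac1{1-\chi}\le\prod_k\E\,\e^{\Gamma_kY_k}=\prod_k\bigl(1-\Gamma_k/\underline\mu_k\bigr)^{-2},
\]
and therefore $1-\chi\ge1-2\sum_k\Gamma_k/\underline\mu_k$.
\end{proof}

\section{Main results - estimates for Poisson variables}\label{app:poisson}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Write $\kappa=\kappa_k$, and let $P_m$ be Poisson with mean $m$.

(i) Bernstein's inequality gives $\P(|P_m-m|>\sqrt{2mu}+u)\le2\e^{-u}$. For the type with rate $\lambda_{k,j}$ take $u=s\log(1+j)$, where $s\ge2$. Since $1/\lambda_{k,j}\le2\kappa$,
\[
\P\Bigl(\max_{S\in\cC_k}|\Pi_S(a)-a_S^+|>\sqrt{2s\kappa x}+(s+2)\kappa\Bigr)\le2\sum_{j\ge1}(1+j)^{-s}\le C2^{-s}.
\]
Integrating this tail bound proves (i).

(ii) Put $t:=\min\{x,\sqrt{\kappa x}\}$. We have $1/\lambda_{k,1}\le x/400$ and $1/\lambda_{k,1}\le\kappa/\log2$. Hence $1/\lambda_S\le t/16$ for all $S\in\cC_k$. Moreover,
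\begin{equation}\label{eq:target}
\min\{x,\osc_k(a)+\sqrt{\kappa x}\}\le\min\{x,\osc_k(a)\}+t.
\end{equation}

\textbf{Case 1:} $\osc_k(a)\ge t/2$.
Let $g:=\max_{\cC_k}a-(\min_{\cC_k}a)^+$. Then $g\ge\min\{x,\osc_k(a)\}\ge t/2$, so~\eqref{eq:target} is at most $3g$. Apply~\eqref{eq:median} to a maximizing and a minimizing type. With probability at least $\frac14$ we get $\osc_k(\Pi(a))\ge g-t/8\ge3g/4$.

\textbf{Case 2:} $\osc_k(a)<t/2$.
Now~\eqref{eq:target} is at most $3t/2$, and $a_S\ge x/2$ on $\cC_k$. Stirling's formula gives $\P(P_m=i)\ge cm^{-1/2}\e^{-(i-m)^2/m}$ for $1\le i\le2m$. Let $m\ge200$ and $0\le u\le m/2$. Summing over the integers $i$ with $u<\pm(i-m)\le u+\sqrt m$, we find
\[
\min\bigl\{\P(P_m>m+u),\ \P(P_m<m-u)\bigr\}\ge c\,\e^{-2u^2/m}.
\]
An interval of length $2u$ misses one of these two tails.

Let $j$ attain the maximum defining $\kappa$, and consider a type $S\in\cC_k$ with $\lambda_S\le\lambda_{k,j}$. Take $m=\lambda_Sa_S\ge200$ and $u=\lambda_St/4\le m/2$. Then $2u^2/m\le\kappa\lambda_S/4\le\log(1+j)$. So $\Pi_S(a)$ lies at distance more than $t/4$ from any prescribed point with probability at least $c/(1+j)$.

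Condition on the coordinate of one type with the largest rate in $\cC_k$. Since $|\cC_k|\ge2$, at least $j/2$ other types have rate at most $\lambda_{k,j}$. By independence,
\[
\P\bigl(\osc_k(\Pi(a))\le t/4\bigr)\le\Bigl(1-\frac c{1+j}\Bigr)^{j/2}\le\e^{-c/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
By scaling we may take $\lambda_S=1$, and we may assume that the integral is finite. Let $0=\tau_0<\tau_1<\dots$ be the origin and the points of a unit-rate Poisson process independent of $\xi$. We can realize $\Pi_S(\xi)$ as the number of $j\ge0$ with $\tau_j<\xi$. Similarly, $\lceil\xi^+\rceil$ is the number of $j\ge0$ with $j<\xi$. Put $\phi(u):=\P(\xi>u)$. The quantile coupling of these two integer variables has expected absolute difference
\[
\sum_{j\ge1}|\E\phi(\tau_j)-\phi(j)|.
\]
Since $\E\tau_j=j$, Taylor's formula gives
\[
\E\phi(\tau_j)-\phi(j)=-\int_0^\infty p'(u)g_j(u)\,du,\qquad g_j(u):=\E(u-\tau_j)^+-(u-j)^+\ge0.
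\]
Now $\sum_{j\ge1}\E(u-\tau_j)^+=u^2/2$ and $\sum_{j\ge1}(u-j)^+\ge u(u-1)/2$. Hence $\sum_jg_j(u)\le u/2$, and the expected difference is at most $\frac12\int_0^\infty u|p'(u)|\,du$. Finally, $|\lceil\xi^+\rceil-\xi^+|\le1$.
\end{proof}

\end{document}
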